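# A short proof of the Hochs–Yanes formula for spectral flow and ρ-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs and Yanes proved that the equivariant spectral flow between two metrics of positive scalar curvature maps to the difference of their higher ρ-invariants. Their proof uses an "index equals spectral flow" theorem and the delocalised Atiyah–Patodi–Singer theorem. We give a direct proof that uses no index theorem. The spectral flow is represented by a loop $e^{2\pi i a_t}$, where $a_t$ is a self-adjoint path joining the two projections that define the ρ-invariants. Deforming this path linearly to the broken line through $0$ gives the formula.

## 1. The theorem and earlier proofs

Let $M$ be the universal cover of a closed odd-dimensional spin manifold with fundamental group $\Gamma$. Let $(g_t)_{t\in\mathbb R}$ be a smooth path of $\Gamma$-invariant metrics on $M$, constant for $t\le0$ and for $t\ge1$. Assume that $g_0$ and $g_1$ have positive scalar curvature.

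The corresponding spin Dirac operators $D_t$ have an equivariant spectral flow $\operatorname{sf}_\Gamma(D_\bullet)\in K_0(C_r^*\Gamma)$. The positive spectral projections of $D_0$ and $D_1$ define the classes $\rho(g_0),\rho(g_1)\in K_0(D^*(M)^\Gamma)$. The definitions are recalled in §2.

Put $W=M\times[0,1]$ and $j_k(m)=(m,k)$ for $k=0,1$. For $X=M$ or $W$, let
$$
\iota^X_*\colon K_0(C_r^*\Gamma)=K_0(C^*(X)^\Gamma)\longrightarrow K_0(D^*(X)^\Gamma)
$$
be induced by inclusion. The main theorem of Hochs and Yanes is the following.

**Theorem A** ([HY, Theorem 3.27]). *In $K_0(D^*(W)^\Gamma)$,*
$$
(j_1)_*\rho(g_1)-(j_0)_*\rho(g_0)=\iota^W_*\operatorname{sf}_\Gamma(D_\bullet).
$$

### Earlier work

The proof in [HY] has three steps.

1. The spectral flow is identified with the index of a Dirac–Schrödinger operator on $M\times\mathbb R$, by van den Dungen's computation of an unbounded Kasparov product [vD, Theorem 5.15].
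2. Three notions of equivariant index are compared, in order to identify this index with the localised coarse index of the spin Dirac operator of $dt^2+g_t$.
3. The delocalised APS index theorem of Piazza and Schick [PS] is applied. Its authors describe its proof as "surprisingly intricate".

Other proofs of the delocalised APS theorem are due to Xie–Yu [XY], Zeidler [Ze] and, recently, Lyko [Ly]. They replace step 3 and leave steps 1 and 2 in place.

The closest direct argument I know is due to Benameur and Mathai [BM]. They prove an analogous formula for a path of zeroth-order perturbations of one Dirac operator, with spectral flow defined by spectral sections. To obtain Theorem A that way, one would have to handle a varying principal symbol. One would also need the existence theorem for spectral sections and the comparison of the two definitions of spectral flow [Wa, §4].

### What is new

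We prove Theorem A without any of steps 1–3 and without spectral sections. No operator on a cylinder appears, and no Kasparov product is computed. From [HY] we take only definitions. Their index formulas and their formula for η-invariants are neither used nor reproved.

The argument needs no spin structure, curvature condition or parity of dimension. It proves the following statement, from which Theorem A follows in §5.

**Theorem B.** *Let $M$ be a Galois $\Gamma$-cover of a closed Riemannian manifold of positive dimension, and let $E\to M$ be an equivariant Hermitian bundle. Let $(D_t)_{t\in\mathbb R}$ be $\Gamma$-invariant symmetric elliptic first-order differential operators on $E$, with coefficients smooth in $m\in M$ and jointly continuous in $(t,m)$. Suppose that the path is constant for $t\le0$ and for $t\ge1$, and that $D_0,D_1$ are invertible on $L^2(M,E)$. Put $P_k=1_{(0,\infty)}(D_k)$. Then*
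$$
[P_1]-[P_0]=\iota_*^M\operatorname{sf}_\Gamma(D_\bullet)\qquad\text{in }K_0(D^*(M)^\Gamma).
$$

The contribution is the route; the separate ingredients are known.

- The description of spectral flow by a loop of unitaries is in Wahl [Wa].
- Lemma 1 is an elementary computation with the Bott map.
- Lemma 2 is a case of Lesch's [Le, Proposition 2.2].
- Lemma 3 goes back to Roe [Ro] and Kasparov [Ka]. Its proof below uses the wave equation in the manner of Chernoff [Ch].

All three lemmas are proved here.

## 2. Definitions and standard facts

We work in the setting of Theorem B. Write $H=L^2(M,E)$ and $B=C_r^*\Gamma$. The inner product $(\cdot,\cdot)$ of $H$ is linear in the second variable.

**The algebras.** An operator $T$ on $H$ is *pseudolocal* if $[T,\varphi]$ is compact for all $\varphi\in C_0(M)$. It is *locally compact* if $T\varphi$ and $\varphi T$ are compact for all such $\varphi$. Let $A$ be the norm closure of the invariant pseudolocal operators of finite propagation. Let $J\subset A$ be the norm closure of those that are also locally compact. The algebra $A$ is unital.

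The algebras $C^*(M)^\Gamma\subset D^*(M)^\Gamma$ are defined in the same way on $H\otimes\ell^2(\mathbb N)$. We embed $J\subset A$ in them by tensoring with a rank-one projection; this is how $P_k$ defines a class in $K_0(D^*(M)^\Gamma)$. It therefore suffices to prove Theorem B in $K_0(A)$.

**Bott periodicity** [Bl, §9]. For every C\*-algebra $C$ there is a natural isomorphism
$$
\beta_C\colon K_0(C)\to K_1(C_0(\mathbb R,C)).
$$
It sends a projection $p$ to the loop $(e^{2\pi itp})_{t\in[0,1]}$. Loops are always extended by $1$ outside $[0,1]$.

**Spectral flow** [HY, Definition 3.5]. Let $\mathcal E$ be the Hilbert $B$-module obtained by completing $C_c^\infty(M,E)$, with
$$
s\cdot\gamma=\gamma^{-1}s,\qquad \langle s,s'\rangle=\sum_{\gamma\in\Gamma}(s,\gamma s')\,\gamma .
$$
Let $\mathcal D_t$ be the closure of $D_t$ in $\mathcal E$. On $C_0(\mathbb R,\mathcal E)$, define $(\mathcal D_\bullet\xi)(t)=\mathcal D_t\xi(t)$. Its domain consists of all $\xi$ for which this expression is defined and lies in $C_0(\mathbb R,\mathcal E)$. We check in §4 that $\mathcal D_\bullet$ is regular, self-adjoint and Fredholm.

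A *normalising function* is a smooth, odd, non-decreasing function $\chi$ with $\chi'(0)>0$ and $\chi(+\infty)=1$, such that $\chi(\mathcal D_\bullet)^2-1$ is compact. For any such $\chi$, the spectral flow is the image of $[\chi(\mathcal D_\bullet)]$ under
$$
KK^1(\mathbb C,C_0(\mathbb R,B))\cong K_1(C_0(\mathbb R,B))\cong K_0(B).
$$
The first map is the standard isomorphism $[F]\mapsto[e^{\pi i(F+1)}]$; see [Wa, §2.1]. The second is the inverse Bott map. With the identification $K_0(B)=K_0(\mathcal K(\mathcal E))$, the definition thus reads
$$
\beta_{\mathcal K(\mathcal E)}\bigl(\operatorname{sf}_\Gamma(D_\bullet)\bigr)=\bigl[e^{\pi i(\chi(\mathcal D_\bullet)+1)}\bigr].\tag{1}
$$

The only convention here is a sign. Indeed, a natural Bott isomorphism for unital $B$ is determined by the case $B=\mathbb C$, because each projection is the image of $1$ under a homomorphism $\mathbb C\to M_n(B)$. In (1), an eigenvalue crossing zero upwards counts $+1$. This is the sign in [HY], where the scalar path $t\mapsto t$ counts as $\operatorname{Index}(-i\partial_t-it)=1$.

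We use three further standard facts.

**(F1) A single elliptic operator** ([Ch]; [HR, Chapter 10 and §12.3]). Each $D=D_t$ is essentially self-adjoint on $C_c^\infty(M,E)$, and its closure has domain the Sobolev space $H^1$. For $s\in C_c^\infty(M,E)$, the wave $e^{irD}s$ is smooth in $(r,m)$ and propagates at finite speed. We have $f(D)\in A$ for $f\in C[-\infty,\infty]$, and $f(D)\in J$ for $f\in C_0(\mathbb R)$.

**(F2) Regularity** [La, Chapter 9]. Let $T$ be a closed, densely defined symmetric operator on a Hilbert module. If both $T\pm i$ have dense range, then $T$ is regular and self-adjoint.

**(F3) The Higson–Roe sequence** ([HR, §12.5]; recalled in [PS, §1.1]). For a Galois $\Gamma$-cover $X$ of a finite complex, there is an exact sequence
$$
K_0(X/\Gamma)\to K_0(B)\xrightarrow{\iota^X_*}K_0(D^*(X)^\Gamma)\to K_1(X/\Gamma)\to K_1(B).
$$
It is natural for continuous $\Gamma$-maps, which act as the identity on $K_*(B)$. We use it only to pass from $M$ to $M\times[0,1]$.

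## 3. Three lemmas

The first lemma does the work of the index theorems in the original proof.

**Lemma 1.** *Let $(a_t)_{t\in[0,1]}$ be a continuous path of self-adjoint elements in a unital C\*-algebra $A$. If $a_0$ and $a_1$ are projections, then*
$$
\bigl[t\mapsto e^{2\pi ia_t}\bigr]=\beta_A([a_1]-[a_0]).
$$

*Proof.* Let $b$ be the broken line from $a_0$ through $0$ to $a_1$:
$$
b_t=(1-2t)a_0\quad(t\le\tfrac12),\qquad b_t=(2t-1)a_1\quad(t\ge\tfrac12).
$$
For $0\le r\le1$, the unitaries $\exp\bigl(2\pi i((1-r)a_t+rb_t)\bigr)$ equal $1$ at $t=0$ and $t=1$. They give a homotopy of loops from $e^{2\pi ia_t}$ to $e^{2\pi ib_t}$. The latter is the Bott loop of $a_0$ run backwards, followed by the Bott loop of $a_1$. ∎

The other two lemmas allow us to apply Lemma 1 to the loop in (1).

**Lemma 2.** *For every $f\in C[-\infty,\infty]$, the path $t\mapsto f(D_t)$ is norm-continuous.*

*Proof.* By Stone–Weierstrass, it suffices to treat $f=\arctan$. Put $w(x)=(1+x^2)^{1/2}$, $S=D_{t'}$, $T=D_t$ and $V=T-S$.

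The operators $D_t+i\colon H^1\to H$ form a norm-continuous path of isomorphisms, constant outside $[0,1]$. Their inverses are therefore uniformly bounded. Hence
$$
\|Vu\|\le\varepsilon\|w(S)u\|,\qquad \|Vu\|\le\varepsilon\|w(T)u\|\qquad(u\in H^1),\tag{2}
$$
where $\varepsilon\to0$ as $t'\to t$.

Let $u$ and $v$ have bounded spectral support for $S$ and $T$, respectively. Such vectors are dense in $H$. The function
$$
z\longmapsto\bigl(w(S)^{1/2-\bar z}u,\;Vw(T)^{z-1/2}v\bigr)
$$
is entire, and bounded on the strip $0\le\operatorname{Re}z\le1$. Estimate it on the two boundary lines by (2), moving the symmetric operator $V$ to the left when $\operatorname{Re}z=1$. The three-lines theorem at $z=\frac12$ gives the Heinz–Kato inequality
$$
|(u,Vv)|\le\varepsilon\,\|w(S)^{1/2}u\|\,\|w(T)^{1/2}v\|.\tag{3}
$$

We have
$$
\arctan x=\frac12\int_1^\infty\bigl((x+iy)^{-1}+(x-iy)^{-1}\bigr)\,dy,
$$
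so the resolvent identity gives
$$
\bigl(u,(\arctan S-\arctan T)v\bigr)=\frac12\int_{|y|\ge1}\bigl((S-iy)^{-1}u,\;V(T+iy)^{-1}v\bigr)\,dy.\tag{4}
$$
For every real $x$, substituting $|y|=1+r$ shows that
$$
\int_{|y|\ge1}\frac{w(x)}{x^2+y^2}\,dy\le2\int_0^\infty\frac{w(x)}{w(x)^2+r^2}\,dr=\pi .
$$
By the spectral theorem,
$$
\int_{|y|\ge1}\|w(T)^{1/2}(T+iy)^{-1}v\|^2\,dy\le\pi\|v\|^2,
$$
and likewise for $S$ and $u$.

Resolvents preserve spectral supports, so (3) applies to the integrand of (4). The Cauchy–Schwarz inequality then bounds (4) by $\frac\pi2\varepsilon\|u\|\|v\|$. Thus $\|\arctan S-\arctan T\|\le\frac\pi2\varepsilon$. ∎

**Lemma 3.** *There is an injective unital \*-homomorphism $\Theta\colon\mathcal L(\mathcal E)\to\mathcal B(H)$ with the following properties.*

*(a) It maps $\mathcal K(\mathcal E)$ onto $J$, inducing the usual identification $K_0(B)=K_0(J)$.*

*(b) Each $\mathcal D_t$ is regular and self-adjoint, and $\Theta(f(\mathcal D_t))=f(D_t)$ for all bounded continuous $f$.*

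*Proof.* (a) Choose a relatively compact Borel fundamental domain $Y$, and put $L=L^2(Y,E)$. The map
$$
s\longmapsto\sum_\gamma(\gamma s)|_Y\otimes\gamma
$$
identifies the compactly supported $L^2$-sections with the algebraic tensor product of $L$ and $\mathbb C\Gamma$. It preserves the scalar and the $B$-valued inner products. The two resulting norms are equivalent on sections supported in a fixed compact set, so smooth sections are dense for both. Completing gives
$$
\mathcal E=L\otimes B\ \subset\ H=L\otimes\ell^2\Gamma=\mathcal E\otimes_B\ell^2\Gamma .
$$
Put $\Theta(T)=T\otimes_B1$. This is the continuous extension of $T$ from $\mathcal E$ to $H$, so $\Theta$ is injective.

Let $\lambda$ be the left regular representation. The invariant operators of finite propagation on $H$ are exactly the finite sums $\sum_\gamma T_\gamma\otimes\lambda_\gamma$ with $T_\gamma\in\mathcal B(L)$. Such a sum is locally compact exactly when every $T_\gamma$ is compact. Hence
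$$
J=\mathcal K(L)\otimes B=\Theta(\mathcal K(\mathcal E)).
$$
The first equality is the one that defines the usual identification of K-theory groups.

(b) We drop the index $t$. For $s\in C_c^\infty(M,E)$, put
$$
s_n=\mp i\int_0^n e^{-r}e^{\pm irD}s\,dr .
$$
By (F1), $s_n$ is smooth and compactly supported, and
$$
(D\pm i)s_n=s-e^{-n}e^{\pm inD}s.
$$
The unitary $e^{\pm inD}$ commutes with $\Gamma$, so it preserves $\langle s,s\rangle$. Therefore $(D\pm i)s_n\to s$ in $\mathcal E$. Since $D$ is invariant and symmetric, $\mathcal D$ is symmetric. By (F2), it is regular and self-adjoint.

The operators $\Theta((\mathcal D\pm i)^{-1})$ and $(D\pm i)^{-1}$ agree on the dense subspace $(D\pm i)C_c^\infty(M,E)$ of $H$, so they are equal. By Stone–Weierstrass, $\Theta(f(\mathcal D))=f(D)$ for $f\in C_0(\mathbb R)$. For bounded continuous $f$, apply this to $f(x)(x+i)^{-1}$ and use that $(D+i)^{-1}$ has dense range. ∎

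*Remark.* By the description of $\mathcal E$ in (a),
$$
\|s\|_{\mathcal E}=\sup\{\|s\cdot b\|_H:\ b\in\mathbb C\Gamma,\ \|b\|_{\ell^2}\le1\}.
$$
The equivalence of the graph norms of the $D_t$ therefore passes from $H$ to $\mathcal E$. So the $\mathcal D_t$ have a common domain, the module called $\mathcal E^1$ in [HY], and our $\mathcal D_\bullet$ is exactly their operator.

## 4. Proof of Theorem B

We first check that (1) applies. Since $\Theta$ is isometric, Lemmas 2 and 3 show that $t\mapsto(\mathcal D_t\pm i)^{-1}$ are bounded norm-continuous paths. Acting pointwise on $C_0(\mathbb R,\mathcal E)$, they are inverse to $\mathcal D_\bullet\pm i$. Their ranges are dense in each fibre, hence dense by a partition of unity. By (F2), $\mathcal D_\bullet$ is regular and self-adjoint. Its resolvents act pointwise, so the last argument in the proof of Lemma 3 shows that $f(\mathcal D_\bullet)$ acts pointwise by $f(\mathcal D_t)$.

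Choose $\delta>0$ such that $(-\delta,\delta)$ misses the spectra of $D_0$ and $D_1$. Choose a smooth, odd, non-decreasing $\chi$ with $\chi'(0)>0$ and $\chi=1$ on $[\delta,\infty)$. By (F1) and Lemma 2, $t\mapsto\chi(D_t)^2-1$ is a continuous path in $J$ that vanishes outside $(0,1)$. Lemma 3 then gives
$$
\chi(\mathcal D_\bullet)^2-1\in C_0(\mathbb R,\mathcal K(\mathcal E))=\mathcal K(C_0(\mathbb R,\mathcal E)).
$$
So $\chi$ is a normalising function. Applying the function $\chi(x)^2/x$ to $\mathcal D_\bullet$ gives a parametrix, so $\mathcal D_\bullet$ is Fredholm.

Now put
$$
a_t=\tfrac12\bigl(1+\chi(D_t)\bigr).
$$
By (F1) and Lemma 2, this is a continuous self-adjoint path in $A$, with $a_0=P_0$ and $a_1=P_1$. Under $\Theta$, equation (1) becomes
$$
\beta_J\bigl(\operatorname{sf}_\Gamma(D_\bullet)\bigr)=\bigl[t\mapsto e^{2\pi ia_t}\bigr]\in K_1(C_0(\mathbb R,J)).
$$
Let $\iota\colon J\to A$ be the inclusion. Naturality of $\beta$ and Lemma 1 give
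$$
\beta_A\bigl(\iota_*\operatorname{sf}_\Gamma(D_\bullet)\bigr)=\bigl[t\mapsto e^{2\pi ia_t}\bigr]=\beta_A([P_1]-[P_0]).
$$
Since $\beta_A$ is injective, $\iota_*\operatorname{sf}_\Gamma(D_\bullet)=[P_1]-[P_0]$. ∎

## 5. Proof of Theorem A

Let $S_t$, $\mu_t$ and $D^{g_t}$ be the spinor bundle, volume measure and Dirac operator of $g_t$. As in [HY], parallel transport in $t$ gives equivariant bundle isometries $\tau_t\colon S_0\to S_t$, smooth in $t$. Put
$$
U_t=(d\mu_0/d\mu_t)^{1/2}\,\tau_t\colon L^2(S_0,\mu_0)\to L^2(S_t,\mu_t),\qquad D_t=U_t^{-1}D^{g_t}U_t .
$$
The density factor is not written in [HY]. It makes $U_t$ unitary and $D_t$ symmetric on the fixed Hilbert space, as their definition of spectral flow requires.

The $D_t$ are invariant and elliptic, with coefficients smooth in $(t,m)$. By Lichnerowicz's formula and cocompactness, $D_0$ and $D_1$ are invertible. The unitary $U_1$ intertwines the actions of $\Gamma$ and $C_0(M)$, and $g_0,g_1$ are bi-Lipschitz equivalent. So $U_1$ covers the identity of $M$, and it induces the canonical identification of the groups $K_0(D^*(M)^\Gamma)$ defined by the two metrics. Thus $\rho(g_k)=[P_k]$, and Theorem B gives
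$$
\rho(g_1)-\rho(g_0)=\iota_*^M\operatorname{sf}_\Gamma(D_\bullet).\tag{5}
$$

Let $q\colon W\to M$ be the projection. It induces a homotopy equivalence $W/\Gamma\to M/\Gamma$. By (F3) and the five lemma,
$$
q_*\colon K_0(D^*(W)^\Gamma)\to K_0(D^*(M)^\Gamma)
$$
is an isomorphism. Moreover, $q_*(j_k)_*=\mathrm{id}$ and $q_*\iota^W_*=\iota^M_*$. So $q_*$ maps the two sides of Theorem A to the two sides of (5), and they are therefore equal. ∎
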